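\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm d}
\newcommand{\w}{\mathrm w}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bN}{\mathbf N}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\sP}{\mathsf P}
\newcommand{\sN}{\mathsf N}
\newcommand{\sK}{\mathsf K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fd}{\mathfrak d}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\tr}{tr}
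\DeclareMathOperator{\Var}{Var}

\title{It\^o decomposition and synthesis for Hunt processes\\ indexed by L\'evy trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the excursions of a Hunt process indexed by a L\'evy forest, away from any regular point, form a Poisson point process. Riera and Rosales-Ortiz obtained this for continuous motions that satisfy a moment condition, when the point is instantaneous, recurrent and has zero sojourn time. We remove all these assumptions, and we extend their exit formula from points to closed sets. We then show that the excursion process determines the whole labelled forest if and only if the motion has zero sojourn time at the point. In particular, Brownian motion indexed by the Brownian forest can be reconstructed from its excursions away from~$0$.
\end{abstract}

\tableofcontents

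\section{Introduction}

This work has two aims. The first is to establish the excursion theory of Markov processes indexed by L\'evy trees under hypotheses comparable to those of the classical theory. The second is to decide when the decomposition into excursions can be inverted.

We begin with the classical picture. Let $\xi$ be a Hunt process and let $x$ be a regular point, with local time $\cL$. By It\^o's theorem \cite{Ito}, the excursions away from $x$, indexed by $\cL$, form a Poisson point process, stopped at the first excursion of infinite length. There is a constant $\gamma\ge0$ such that
\begin{equation}\label{eq:gamma}
\int_0^t\one_{\{\xi_h=x\}}\,\dd h=\gamma\,\cL_t,\qquad t\ge0,
\end{equation}
and we call $x$ \emph{sticky} when $\gamma>0$. Whether or not $x$ is sticky, the path is a function of its excursion process. This is It\^o's synthesis. When $x$ is replaced by a set, the Poisson description gives way to the exit formula of Maisonneuve \cite{Mai}.

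Now let $\xi$ run along the branches of a L\'evy forest with branching mechanism $\psi$, splitting into conditionally independent copies at branching points. An excursion is then a labelled subtree, which starts where the motion leaves $x$ and is cut wherever the motion comes back. Riera and Rosales-Ortiz \cite{RR2} proved an exit formula and an It\^o theorem for these excursions, indexing them by an additive functional $A$ of the clockwise exploration that they had constructed in \cite{RR1}. They assume that $\xi$ is continuous, that $x$ is instantaneous and recurrent, and that $\gamma=0$. They also assume a Kolmogorov-type moment bound on $(\xi,\cL)$ whose exponent depends on $\psi$. No such bound is available when the lower index of $\psi$ at infinity equals $1$. They expect recurrence to be dispensable. The other assumptions enter their method, which uses the continuity of the snake, its special Markov property, and the absence of branching points with label $x$.

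Here are our results; definitions are given in Sections~\ref{sec:prelim} and~\ref{sec:exc}. The labelled forest is coded by a snake $\omega=(W_s)_{s\ge0}$, where $W_s$ lists the labels along the ancestral line of the point visited at time $s$ and $\widehat W_s$ is the tip of this path. We write $\mathbb P_y$ for the law of $\omega$ when the motion starts from $y$. The excursions away from a closed set $C$ are indexed by a countable set $\cD$ of debuts. For $u\in\cD$, let $\fg(u)$ be the time at which $u$ is first visited, $\omega^u$ the snake of its descendants, and $\mathtt T_u\omega$ what is left of $\omega$ when they are removed. The excursion $e_u$ is obtained by stopping the paths of $\omega^u$ when they return to $C$.

\begin{thA}
Let $\xi$ be a Hunt process and let $C$ be a closed set all of whose points are regular for $C$. There are a continuous non-decreasing process $A$ and $\sigma$-finite measures $(\bN_z)_{z\in C}$ such that, for every measurable $F\ge0$,
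\[
\mathbb E_y\Big[\sum_{u\in\cD}F(\mathtt T_u\omega,\fg(u),\omega^u)\Big]
=\mathbb E_y\Big[\int_0^\infty\dd A_s\int\bN_{\widehat W_s}(\dd\omega')\,F(\omega,s,\omega')\Big].
\]
\end{thA}

We denote by $\bN_z^*$ the image of $\bN_z$ under the stopping operation.

\begin{thB}
Let $x$ be any regular point of a Hunt process and take $C=\{x\}$. Under $\mathbb P_x$,
\[
\cE=\sum_{u\in\cD}\delta_{(A_{\fg(u)},\,e_u)}
\]
is a Poisson point measure with intensity $\one_{\R_+}(t)\,\dd t\otimes\bN_x^*$.
\end{thB}

These are proved as Theorems~\ref{th:exit} and~\ref{th:ito}. The cases not covered by \cite{RR2} include stable processes of index in $(1,2)$, Brownian motion with drift, sticky Brownian motion and continuous-time Markov chains. The mechanism $\psi$ can be any critical or subcritical one whose trees are compact. Theorem~\ref{th:ito} also applies to sets with enough symmetry, such as a hyperplane for Brownian motion in $\R^n$.

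Our last result concerns synthesis. An excursion in general returns to $x$ at infinitely many points, and $\cE$ does not record at which of them a later excursion is attached. It turns out that this information can be recovered exactly in the non-sticky case.

\begin{thC}
In the setting of Theorem B, the snake is almost surely a measurable function of $\cE$ if and only if $\gamma=0$.
\end{thC}

This is Theorem~\ref{th:synthesis}. The reconstruction is explicit, and it applies in particular under the hypotheses of \cite{RR2}. The failure for $\gamma>0$ has no counterpart in the classical theory. The main step is an identity, Proposition~\ref{prop:key}, which expresses the boundary size still to be explored at a given time through a L\'evy process built from $\cE$. The same identity shows, for $\gamma=0$, that the height process of this L\'evy process gives the local time along the branches at almost every time (Theorem~\ref{th:height}). For $\gamma>0$ we prove that information is missing from $\cE$, but we do not describe that information.

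\medskip
\noindent\textit{Connection with earlier excursion theories.} The subject starts with the work of Abraham and Le Gall \cite{ALG} on Brownian motion indexed by the Brownian tree. The introduction of \cite{RR1} mentions reconstruction from the excursions as an unsolved problem in that case. It is shown in \cite[Theorem 9.1]{RR2} that $\cE$ determines the tree obtained by collapsing every excursion to a point. We know of no earlier proof that it determines the labelled forest itself. The trees obtained by collapsing are studied in \cite{LG18,RR1}, following the subordination of superprocesses in \cite{BLL}. More recently, Bertoin, Riera and Rosales-Ortiz \cite{BRR} developed an excursion theory for self-similar Markov trees, and Aurillard and Mourichoux \cite{AM} studied subordination for discrete snakes. Both papers concern models different from ours.

\medskip
\noindent\textit{Related works and methods.} The form of the exit formula, the measures $\bN_z$, and the idea of proving the formula by weighting each excursion by its duration are due to \cite{RR2}. We construct $A$ differently, by a second moment estimate on potentials. For the Brownian snake, such estimates go back to Le Gall \cite{LG94}; see also \cite[Appendix A]{LG19}, and \cite{DK} for linear additive functionals of superprocesses. Our smoothing is Meyer's method of approximate Laplacians. We obtain the Poisson property directly from the exit formula by the compensator argument of Watanabe \cite{Wat}, so that no special Markov property is needed.

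\medskip
\noindent\textit{Organisation of the paper.} Section~\ref{sec:prelim} fixes the framework, and Section~\ref{sec:lift} transfers additive functionals from the motion to the snake. Theorems A and B are proved in Section~\ref{sec:exc}. Section~\ref{sec:boundary} treats boundary sizes, and Section~\ref{sec:synthesis} proves Theorem C. Section~\ref{sec:consistency} identifies our objects with those of \cite{RR2} when both are defined.

\section{Preliminaries}\label{sec:prelim}

\subsection{Snake trajectories without continuity}\label{sec:snakes}

Let $E$ be a Polish space and let $\mathcal W$ be the set of rcll paths $\w:[0,\zeta)\to E$ with lifetime $\zeta\in[0,\infty)$. The path with $\zeta=0$ is called empty. We put $\widehat\w=\w(\zeta-)$ if this limit exists; otherwise, functions of $\widehat\w$ are taken to vanish. For finite or infinite paths, $\w|_a$ is the restriction to $[0,a)$, $\theta_a\w=\w(a+\cdot)$, and $\oplus$ denotes concatenation.

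A \emph{snake} is a family $\omega=(W_s)_{s\ge0}$ in $\mathcal W$ whose lifetimes $H_s$ are continuous in $s$, with $H_0=0$, and such that
\[
W_s(r)=W_t(r)\qquad\text{whenever } s\le t\text{ and } r<\min_{[s,t]}H .
\]
Its duration is $\sigma=\sup\{s:H_s>0\}$. We require no regularity of $s\mapsto\widehat W_s$. The set $\cS$ of snakes carries the $\sigma$-field generated by the coordinates. The map $s\mapsto W_s(r)$ is locally constant on the open set $\{H>r\}$. Hence $W_s(r)$ is jointly measurable in $(\omega,s,r)$, and the $\sigma$-field is also generated by the variables
\begin{equation}\label{eq:generate}
\int_0^\infty e^{-\lambda s}k(W_s)\,\dd s,
\end{equation}
where $\lambda>0$ and $k\ge0$ is bounded, measurable and zero at the empty path. Indeed, these variables determine the averages of $k(W_s)$ over all intervals.

Let $A$ be continuous and non-decreasing. We call $s>0$ a \emph{left increase time} of $A$ if $A_{s'}<A_s$ for all $s'<s$, and define right increase times symmetrically. Note that $\dd A$-almost every time is of both kinds.

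\subsection{The spatial motion}

Let $(\Pi_y)_{y\in E}$ be the laws of a conservative Hunt process on $E$ with Borel semigroup. Thus the canonical process $\xi$ is rcll, strong Markov and quasi-left-continuous. Its natural filtration is $(\cF_r)$. Fix a closed set $C\subset E$. For a finite or infinite path, put
\[
M(\w)=\{h\in(0,\zeta):\ \w(h)\in C\text{ or }\w(h-)\in C\},\qquad \tau(\w)=\inf M(\w),
\]
with $\inf\emptyset=\infty$. The set $M(\w)$ is closed in $(0,\zeta)$. Let $G(\w)$ be the set of its points that are isolated from the right. By quasi-left-continuity, $M(\xi)$ is a.s.\ the closure in $(0,\infty)$ of $\{h>0:\xi_h\in C\}$. We agree that $e^{-c\tau}=0$ on $\{\tau=\infty\}$, even for $c=0$. We make one assumption.

\medskip
\noindent\textbf{Hypothesis (E).} There are a continuous additive functional $\cL$ carried by $C$, with $\sup_y\Pi_y(\cL_1)<\infty$, and a kernel $(\cN_z)_{z\in C}$ on infinite rcll paths, with the following properties. We have $\cN_z(\tau=0)=0$ and $\cN_z(1\wedge\tau)<\infty$. Under $\cN_z$, the process $\xi$ is Markov at positive times, with transition laws $\Pi$. For all $y\in E$ and measurable $\Psi\ge0$,
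\begin{equation}\label{eq:E}
\Pi_y\Big(\sum_{g\in G(\xi)}\Psi(\xi|_g,\theta_g\xi)\Big)
=\Pi_y\Big(\int_0^\infty\dd\cL_g\int\cN_{\xi_g}(\dd\xi')\,\Psi(\xi|_g,\xi')\Big).
\end{equation}

If $C=\{x\}$ with $x$ regular, (E) is the compensation formula of It\^o's theory \cite[Chapter III]{Blu}. Here $\cL$ is the local time and $\cN_x$ is It\^o's measure, each finite excursion being continued by an independent path of law $\Pi_x$.

More generally, (E) holds whenever every point of $C$ is regular for $C$. The times $g\in G$ with $\xi_g\in C$ are described by the continuous part of the exit system of \cite[Theorems 4.1 and 5.1]{Mai}. The others are the times of jumps from $C$ to its complement, which are described by the L\'evy system \cite{BJ}. One adds the two continuous additive functionals and weights the two kernels by their densities. Universally measurable kernels are replaced by Borel versions once the starting point is fixed.

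\subsection{L\'evy snakes and their spinal decomposition}

We fix a branching mechanism
\[
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda z}-1+\lambda z)\,\pi(\dd z),
\qquad\int_1^\infty\frac{\dd\lambda}{\psi(\lambda)}<\infty,
\]
where $\alpha,\beta\ge0$ and $\int(z\wedge z^2)\pi(\dd z)<\infty$. Let $N$ be the excursion measure of the $\psi$-height process \cite[Chapter 1]{DLG02}. Under $N$, the process $H$ is continuous and positive exactly on $(0,\sigma)$, and $N(1-e^{-\psi(\lambda)\sigma})=\lambda$.

Let $\sP$ be one of the measures $\Pi_y$ or $\cN_z$. Given $H$ and $0<s_1<\dots<s_n<\sigma$, take $\xi^1$ according to $\sP$. Let $\xi^{i+1}$ follow $\xi^i$ up to time $\min_{[s_i,s_{i+1}]}H>0$, and then evolve independently with transition laws $\Pi$. These distributions are consistent, by the Markov property at positive times. Kolmogorov's theorem, applied conditionally on one path, provides a path for each rational $s\in(0,\sigma)$. We restrict it to $[0,H_s)$ to get $W_s$, and the snake property extends this family uniquely to all $s$. Integrating against $N$ gives a measure $\sN$ on $\cS$. We write
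\[
\sN=\N_y\ \text{ if }\sP=\Pi_y,\qquad\qquad \sN=\bN_z\ \text{ if }\sP=\cN_z .
\]
The forest law $\mathbb P_y$ is obtained by concatenating, in the order of the $r_i$, the atoms of a Poisson measure $\sum_i\delta_{(r_i,\omega^i)}$ with intensity $\one_{\R_+}(r)\,\dd r\otimes\N_y$. We put $I_s=-r_i$ while $\omega^i$ is explored. Since $-I$ is the local time of $H$ at $0$, the marks $r_i$ are functions of the snake.

We next recall the decomposition of the snake at a typical time. Let $(U^1,U^2)$ be a two-dimensional subordinator with Laplace exponent
\[
\frac{\psi(\lambda_1)-\psi(\lambda_2)}{\lambda_1-\lambda_2}-\alpha .
\]
Both coordinates are strictly increasing; call their inverses $h^1,h^2$. Fix an infinite path $\xi$. Given $(U^1,U^2)$, take two independent Poisson measures on $\R_+\times\cS$ with intensities $\dd v\,\N_{\xi(h^j(v))}(\dd\omega)$, $j=1,2$. An atom $(v,\omega)$ is a \emph{graft} of height $h^j(v)$, on the left if $j=1$ and on the right if $j=2$. We write $\sK_\xi$ for the law of the grafts.

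For $a>0$, let $\omega^{[a]}$ be the snake which runs through the left grafts of height less than $a$ in increasing order of $v$, and then through the right ones in decreasing order of $v$. The paths of a graft of height $h$ are prefixed by $\xi|_h$. At the remaining times, which form a Lebesgue-null set, the path is the initial segment of $\xi$ imposed by continuity of the lifetime. If $s_a$ is the total duration of these left grafts, then $W_{s_a}=\xi|_a$. For measurable $F\ge0$,
\begin{equation}\label{eq:spine}
\sN\Big(\int_0^\sigma F(\omega,s)\,\dd s\Big)=\sP\Big(\int_0^\infty e^{-\alpha a}\,\sK_\xi\big[F(\omega^{[a]},s_a)\big]\,\dd a\Big).
\end{equation}
For functions of $(H,s)$ this is \cite[Lemma 3.4]{DLG05}, written with the excursions of $H$ above its running infimum on each side of $s$. The labels are added by the definition of $\sN$: given $H$, the path $W_s$ is distributed as $\xi|_{H_s}$, and given this path the subtrees branching off it are labelled independently.

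We shall use two consequences of the construction.
\begin{itemize}
\item[(K1)] Almost surely, the graft heights are dense on each side and avoid any given countable set, which may depend on $\xi$.
\item[(K2)] The grafts below and above a level $g$ are independent. After a shift, those above have law $\sK_{\theta_g\xi}$. The law of $(\omega^{[g]},s_g)$ depends only on $\xi|_g$.
\end{itemize}

\subsection{Reduction to finite moments}\label{sec:tame}

Call $\psi$ \emph{tame} if $\alpha>0$ and $\int z^3\pi(\dd z)<\infty$. In this case $U^j_1$ has finite variance and mean $\kappa=\psi''(0+)/2>0$. For any $\psi$, the mechanism $\psi_1(\lambda)=\psi(1+\lambda)-\psi(1)$ is tame, with linear coefficient $\psi'(1)$. By the Esscher transform (see \cite{AD}), the measure $\sN$ associated with $\psi_1$ is $e^{-\psi(1)\sigma}\sN$. Since $N(1-e^{-\psi(1)\sigma})=1$, the exponential formula for Poisson measures and the Laplace exponent of $(U^1,U^2)$ give
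\begin{equation}\label{eq:tilt}
e^{-\alpha a}\,\sK^\psi_\xi\big[e^{-\psi(1)\sigma(\omega^{[a]})}F(\omega^{[a]},s_a)\big]
=e^{-\psi'(1)a}\,\sK^{\psi_1}_\xi\big[F(\omega^{[a]},s_a)\big].
\end{equation}
Moreover, for every $r$, the laws of $(r_i,\omega^i)_{r_i\le r}$ for $\psi$ and for $\psi_1$ are equivalent. Almost sure statements about these initial portions of the forest may therefore be proved for $\psi_1$.

\section{Additive functionals of the snake}\label{sec:lift}

Let $B(\xi,\dd a)$ be a kernel from infinite paths to $(0,\infty)$. We say that a random measure $\dd A^B$ on $[0,\sigma]$ is the \emph{lift} of $B$ under $\sN$ if, for all measurable $F\ge0$,
\begin{equation}\label{eq:palm}
\sN\Big(\int F(\omega,s)\,\dd A^B_s\Big)=\sP\Big(\int e^{-\alpha a}\,\sK_\xi\big[F(\omega^{[a]},s_a)\big]\,B(\dd a)\Big).
\end{equation}
We identify it with its distribution function. For a function $f$ on $\mathcal W$, put $A^f_t=\int_0^{t\wedge\sigma}f(W_s)\,\dd s$. When $f\ge0$, formula \eqref{eq:spine} says that $A^f$ is the lift of $f(\xi|_a)\,\dd a$. We construct other lifts as limits of these.

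For tame $\psi$, define the \emph{potential} of $B$ and a norm on processes by
\[
p^B_r=\sP\Big(\int_{(r,\infty)}e^{-\alpha(a-r)}B(\dd a)\ \Big|\ \cF_r\Big),
\qquad\|p\|^2=\int_0^\infty e^{-\alpha r/2}\,\sP(p_r^2)\,\dd r .
\]
The conditional expectation is defined for $r>0$ by the Markov property. We write $p^f$ for the potential of $f(\xi|_a)\,\dd a$.

\begin{lem}\label{lem:L2}
Let $\psi$ be tame and let $f$ be real-valued with $\|p^{|f|}\|<\infty$. Then, for a constant $c$ depending only on $\psi$,
\begin{align}
\sN\big((A^f_\sigma)^2\big)&=2\kappa\int_0^\infty e^{-\alpha r}\,\sP\big((p^f_r)^2\big)\,\dd r,\label{eq:iso}\\
\sN\Big(\int_0^\sigma(A^f_\sigma-A^f_s)^2\,\dd s\Big)&\le c\,\|p^f\|^2.\label{eq:three}
\end{align}
\end{lem}

\begin{proof}
The computations are first made for $|f|$, which justifies Fubini's theorem. Write $p=p^f$. In $\omega^{[a]}$, the variable $A^f_\sigma-A^f_{s_a}$ is a sum over the right grafts. By \eqref{eq:spine}, the contribution of a graft of height $r$ has integral $p_r$ under $\N_{\xi_r}$. The sum therefore has $\sK_\xi$-mean $\kappa\int_0^ap_r\,\dd r$. Since $(A^f_\sigma)^2=2\int_0^\sigma f(W_s)(A^f_\sigma-A^f_s)\,\dd s$, we get
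\[
\sN\big((A^f_\sigma)^2\big)=2\kappa\,\sP\Big(\int_0^\infty\dd a\,e^{-\alpha a}f(\xi|_a)\int_0^ap_r\,\dd r\Big).
\]
Exchanging the integrals and conditioning on $\cF_r$ gives \eqref{eq:iso}.

The second moment of the same sum under $\sK_\xi$ is
\[
\kappa^2\Big(\int_0^ap_r\,\dd r\Big)^2+\Var(U^2_1)\int_0^ap_r^2\,\dd r+\kappa\int_0^aq_r\,\dd r,
\]
where $q_r$ is the $\N_{\xi_r}$-integral of the squared contribution of a graft of height $r$. Applying \eqref{eq:iso} to that graft gives $\sP(q_r)=2\kappa\int_r^\infty e^{-\alpha(h-r)}\sP(p_h^2)\,\dd h$. Bound the first term by $\kappa^2a\int_0^ap_r^2\,\dd r$, and integrate against $e^{-\alpha a}\dd a\otimes\sP$. Each of the three terms is then at most a constant times $\int_0^\infty(1+r)e^{-\alpha r}\sP(p_r^2)\,\dd r$. This proves \eqref{eq:three}.
\end{proof}

Put $f_0=1$ if $\sP=\Pi_y$, and $f_0(\w)=1\wedge\zeta\wedge\tau(\w)$ if $\sP=\cN_z$. In the second case $f_0(\xi|_a)\le1\wedge\tau(\xi)$. So in both cases $\|p^{f_0}\|<\infty$ when $\psi$ is tame, and the a.e.\ positive variable
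\[
\chi=1\wedge A^{f_0}_\sigma
\]
then belongs to $L^2(\sN)$. It follows that $\sN$ is $\sigma$-finite, for every $\psi$. Taking $F(\omega,s)=F_1(\omega)\one_{\{s\le t\}}$ in \eqref{eq:palm} now shows that \emph{lifts are unique} up to null sets.

For $\varepsilon>0$, choose a measurable $f_\varepsilon\ge0$ on $\mathcal W$ such that, for a.e.\ $a$,
\begin{equation}\label{eq:feps}
f_\varepsilon(\xi|_a)=\varepsilon^{-1}\,\sP\big(B((a,a+\varepsilon])\mid\cF_a\big).
\end{equation}
This is possible by the Markov property, because $\xi_a=\xi_{a-}$ for a.e.\ $a$.

\begin{prop}\label{prop:lift}
Suppose that, for every $c>0$,
\begin{equation}\label{eq:sq}
\int_0^\infty e^{-cr}\,\sP\Big[\Big(\int_{(r,\infty)}e^{-c(a-r)}B(\dd a)\Big)^2\Big]\dd r<\infty .
\end{equation}
Then $B$ has a finite continuous lift $A^B$, which is the same for $\psi$ and $\psi_1$. Along some sequence $\varepsilon_k\downarrow0$, we have $A^{f_{\varepsilon_k}}\to A^B$ uniformly, $\sN$-a.e. For tame $\psi$, formulas \eqref{eq:iso} and \eqref{eq:three} hold for linear combinations of such lifts, with the corresponding combinations of potentials.
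\end{prop}

\begin{proof}
By \eqref{eq:tilt}, formula \eqref{eq:palm} for $\psi$ is equivalent to the same formula for $\psi_1$. We may thus assume that $\psi$ is tame.

\emph{Convergence.} Put $R_r=\int_{(r,\infty)}e^{-\alpha(a-r)}B(\dd a)$, so that $\|R\|<\infty$. We have $p^{f_\varepsilon}_r=\sP(R^\varepsilon_r\mid\cF_r)$, where
\[
R^\varepsilon_r=\int_{(r,\infty)}B(\dd a)\,\frac1\varepsilon\int_{(a-\varepsilon)\vee r}^ae^{-\alpha(h-r)}\,\dd h\ \le\ e^{\alpha\varepsilon}R_r .
\]
Since $R^\varepsilon_r\to R_r$, dominated convergence gives $\|p^{f_\varepsilon}-p^B\|\to0$. By Lemma~\ref{lem:L2}, $A^{f_\varepsilon}_\sigma$ is Cauchy in $L^2(\sN)$, and $A^{f_\varepsilon}_\sigma-A^{f_\varepsilon}_s$ is Cauchy in $L^2(\sN\otimes\dd s)$. Along a sequence $(\varepsilon_k)$, therefore, $\sN$-a.e.\ the numbers $A^{f_{\varepsilon_k}}_s$ converge for $s=\sigma$ and for a.e.\ $s$. The measures $\dd A^{f_{\varepsilon_k}}$ then converge weakly to a finite measure $\dd A^B$ on $[0,\sigma]$. The $L^2$ convergences give the last assertion of the proposition.

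\emph{Continuity.} Let $O_\eta$ be the set of $(s,t)\in[0,\sigma]^2$ such that $H_{s\wedge t}-\min_{[s\wedge t,s\vee t]}H<\eta$. It is open and contains the diagonal. Repeat the proof of \eqref{eq:iso}, keeping only the grafts of height greater than $a-\eta$. For $\varepsilon\le\eta\le1$ this gives
\begin{align*}
\sN\big(\dd A^{f_\varepsilon}\otimes\dd A^{f_\varepsilon}(O_\eta)\big)
&=2\kappa\int_0^\infty e^{-\alpha r}\,\sP\Big(p^{f_\varepsilon}_r\int_r^{r+\eta}e^{-\alpha(a-r)}f_\varepsilon(\xi|_a)\,\dd a\Big)\dd r\\
&\le2\kappa e^{2\alpha}\,\|R\|\,\|R^{(\eta)}\|,
\end{align*}
where $R^{(\eta)}_r=\int_{(r,r+2\eta]}e^{-\alpha(a-r)}B(\dd a)$. The portmanteau theorem and Fatou's lemma give the same bound for $A^B$. As $\|R^{(\eta)}\|\to0$ when $\eta\to0$, the diagonal is negligible for $\dd A^B\otimes\dd A^B$. Hence $A^B$ is continuous, and the convergence is uniform by monotonicity.

\emph{Formula \eqref{eq:palm}.} Take $F(\omega,s)=\chi(\omega)e^{-\lambda s-Y(\omega)}$, where $\lambda\ge0$ and $Y$ is a finite sum of variables \eqref{eq:generate}. By \eqref{eq:spine}, \eqref{eq:feps} and (K2),
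\[
\sN\Big(\int F(\omega,s)\,\dd A^{f_\varepsilon}_s\Big)
=\sP\Big(\int B(\dd a)\,\frac1\varepsilon\int_{(a-\varepsilon)^+}^ae^{-\alpha h}\,\sK_\xi\big[F(\omega^{[h]},s_h)\big]\,\dd h\Big).
\]
Let $\varepsilon=\varepsilon_k\to0$. On the left, the inner integral converges a.e.\ and is bounded by $\chi A^{f_\varepsilon}_\sigma$, which converges in $L^1(\sN)$. So we may pass to the limit.

On the right, $\omega^{[h]}$ is obtained from $\omega^{[a]}$ by deleting a time interval whose length tends to $0$ as $h\uparrow a$. Hence $F(\omega^{[h]},s_h)\to F(\omega^{[a]},s_a)$. Moreover $F(\omega^{[h]},s_h)\le A^{f_0}_\sigma(\omega^{[a]})$, and
\[
\sP\Big(\int e^{-\alpha a}\,\sK_\xi\big[A^{f_0}_\sigma(\omega^{[a]})\big]B(\dd a)\Big)=2\kappa\int_0^\infty e^{-\alpha r}\,\sP(p^{f_0}_rR_r)\,\dd r<\infty .
\]
Dominated convergence gives \eqref{eq:palm} for this $F$. Thus the two sides of \eqref{eq:palm}, weighted by $\chi$, are finite measures which agree on a multiplicative class that contains $1$ and generates the $\sigma$-field. They are equal. Since $\chi>0$ almost everywhere for both sides, the weight can be removed.
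\end{proof}

\section{The excursion theory}\label{sec:exc}

\subsection{The local time}

Fix $y\in E$. The Markov property gives $\Pi_z(\cL_1^2)\le2(\sup_{z'}\Pi_{z'}(\cL_1))^2$ for all $z$. By Minkowski's inequality, $B=\dd\cL$ satisfies \eqref{eq:sq} under $\Pi_y$. Let $A$ be its lift under $\N_y$. We define $A$ on every snake by
\begin{equation}\label{eq:A}
A_t=\sum_{(s',s'')}\ \liminf_{k\to\infty}\frac1{\varepsilon_k}\int_{s'\wedge t}^{s''\wedge t}\Pi_{\widehat W_s}(\cL_{\varepsilon_k})\,\dd s,
\end{equation}
the sum being over the components of $\{H>0\}$. Then $A_t$ depends only on $(W_s)_{s\le t}$.

We have $1\wedge A_\sigma\le e^{-\psi(1)\sigma}A_\sigma+1-e^{-\psi(1)\sigma}$, and the right side is $\N_y$-integrable. So $A$ is finite and continuous under $\mathbb P_y$. If $\Pi_y(\cL_\infty>0)>0$, then $\N_y(A_\sigma)>0$ and $A_\infty=\infty$, $\mathbb P_y$-a.s.

\subsection{Truncation and debuts}

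For a snake $\omega$, put
\[
H^*_s=H_s\wedge\tau(W_s),\qquad W^*_s=W_s|_{H^*_s},\qquad V_t=\int_0^{t\wedge\sigma}\one_{\{\tau(W_s)=\infty\}}\,\dd s .
\]
Let $s<t$ and $m=\min_{[s,t]}H$. By the snake property,
\begin{equation}\label{eq:dich}
\text{either }H^*_s=H^*_t,\qquad\text{or both }H^*_s\ge m\text{ and }H^*_t\ge m .
\end{equation}
Hence $H^*$ is continuous and $W^*$ is a snake. Suppose that $\sigma<\infty$ and that $W^*$ is constant on each interval where $V$ is constant. Then there is a unique snake $\tr\omega$, empty after time $V_\sigma$, such that $W_{V_s}(\tr\omega)=W^*_s$ for all $s$. In all other cases, let $\tr\omega$ be the empty snake.

A \emph{debut} $u$ is a component $(\fg(u),\fd(u))$ of a set $\{H>g\}$, with $g>0$, such that $g\in G(W_s)$ for one, and then every, $s$ in this component. The set $\cD$ of debuts is countable, because $s$ can be chosen rational. Let $\omega^u$ be the snake $(\theta_gW_{(\fg(u)+t)\wedge\fd(u)})_{t\ge0}$, and let $\mathtt T_u\omega$ be obtained from $\omega$ by deleting the interval $(\fg(u),\fd(u)]$. Put
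\[
e_u=\tr\omega^u,\qquad J_u=\{s\in(\fg(u),\fd(u)):\tau(\theta_gW_s)=\infty\},\qquad V^u_s=\mathrm{Leb}(J_u\cap[0,s]).
\]
The definitions give the following nesting property.
\begin{itemize}
\item[(N)] If $\fg(u)<\fg(v)$, the interval of $v$ is either disjoint from that of $u$ or contained in it. In the second case, the stopped path of $\omega^u$ is constant during the interval of $v$. In both cases $J_u$ does not meet the interval of $v$.
\end{itemize}

\begin{lem}\label{lem:thick}
Under $\N_y$, a.e., $V_\sigma(\omega^u)>0$ for all $u\in\cD$. Under $\bN_z$, a.e., $W^*$ is constant on each interval where $V$ is constant, and $V_t>0$ for all $t>0$.
\end{lem}

\begin{proof}
Let $y'\notin C$. Under $\N_{y'}$ and given $H$, consider the proportion of $\{s:0<H_s<\eta\}$ on which $\tau(W_s)=\infty$. Its mean is at least $\Pi_{y'}(\tau>\eta)$, which tends to $1$ as $\eta\to0$. Hence $V_\sigma>0$, $\N_{y'}$-a.e.

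By \eqref{eq:spine} and (K1), a.e.\ time $s\in(0,\sigma)$ is therefore \emph{good} under $\sN$, in the following sense. Subtrees branch off its ancestral line at a dense set of heights on each side, and those whose root label is outside $C$ satisfy $V_\sigma>0$.

For a debut $u$ at level $g$, choose a good $s$ in its interval. The set $M(W_s)$ avoids some interval $(g,g+\eta)$. A subtree branching off at a height in this interval contributes positive measure to $J_u$. This proves the first claim.

Now work under $\bN_z$. If $W^*$ is not constant on an interval, neither is $H^*$, and the interval contains good times $s,t$ with $H^*_s>H^*_t$. By \eqref{eq:dich}, the minimum $m$ of $H$ between them is less than $H^*_s$. Take a subtree which branches off the line of $s$, on the side of $t$, at a height in $(m,H^*_s)$. It is explored between $s$ and $t$, and it increases $V$. Finally, $\cN_z(\tau=0)=0$ gives $H^*>0$ on $(0,\sigma)$. Since $H^*_0=0$, we get $V_t>0$ for $t>0$.
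\end{proof}

The \emph{excursion measure} $\bN^*_z$ is the image of $\bN_z$ under $\tr$. It is $\sigma$-finite, because \eqref{eq:spine} gives $\bN_z^*(\int_0^\sigma e^{-H_s}\dd s)\le\cN_z(1-e^{-\tau})<\infty$.

\subsection{The exit formula}

\begin{theo}\label{th:exit}
Assume \textup{(E)}. For every $y\in E$ and measurable $F\ge0$ on $\cS\times\R_+\times\cS$,
\[
\N_y\Big(\sum_{u\in\cD}F(\mathtt T_u\omega,\fg(u),\omega^u)\Big)
=\N_y\Big(\int\dd A_s\int\bN_{\widehat W_s}(\dd\omega')\,F(\omega,s,\omega')\Big).
\]
The same formula holds with $\mathbb E_y$ in place of $\N_y$.
\end{theo}

\begin{proof}
Put $F_1(\omega,s,\omega')=F(\omega,s,\omega')/V_\sigma(\omega')$ when $V_\sigma(\omega')>0$, and $F_1=0$ otherwise. By Lemma~\ref{lem:thick}, the left side equals
\[
\N_y\Big(\int_0^\sigma\dd s\sum_{u\in\cD}\one_{J_u}(s)\,F_1(\mathtt T_u\omega,\fg(u),\omega^u)\Big).
\]
Apply \eqref{eq:spine}. In $\omega^{[a]}$, the debuts whose interval contains $s_a$ correspond to the $g\in G(\xi)$ with $g<a$. For such a debut, $s_a\in J_u$ exactly when $a-g\le\tau(\theta_g\xi)$. By (K1) there is no graft at height $g$. Hence $(\mathtt T_u\omega^{[a]},\fg(u))=(\omega^{[g]},s_g)$, and $\omega^u$ is built from the grafts with heights in $(g,a)$. By (K2), the last display becomes
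\[
\Pi_y\Big(\sum_{g\in G(\xi)}e^{-\alpha g}\,\sK_\xi\big[\Psi(\omega^{[g]},s_g,\theta_g\xi)\big]\Big),
\]
where
\[
\Psi(\omega,s,\xi')=\int_0^{\tau(\xi')}e^{-\alpha h}\,\sK_{\xi'}\big[F_1(\omega,s,\omega'^{[h]})\big]\,\dd h
\]
and $\omega'^{[h]}$ is built from the grafts along $\xi'$. Formula \eqref{eq:spine} under $\bN_z$ and Lemma~\ref{lem:thick} give
\[
\int\cN_z(\dd\xi')\,\Psi(\omega,s,\xi')=\int\bN_z(\dd\omega')\,V_\sigma(\omega')F_1(\omega,s,\omega')=\int\bN_z(\dd\omega')\,F(\omega,s,\omega').
\]
By \eqref{eq:E}, the left side of the theorem is thus
\[
\Pi_y\Big(\int_0^\infty\dd\cL_g\,e^{-\alpha g}\,\sK_\xi\Big[\int\bN_{\xi_g}(\dd\omega')\,F(\omega^{[g]},s_g,\omega')\Big]\Big).
\]
As $\cL$ is continuous, $\xi_g=\xi_{g-}=\widehat W_{s_g}$ for $\dd\cL$-a.e.\ $g$. Formula \eqref{eq:palm} identifies this expression with the right side.

Under $\mathbb P_y$, each side is a sum over the trees $\omega^i$, and removing a debut of $\omega^i$ leaves the other trees unchanged. Mecke's formula turns each sum into an integral against $\dd r\otimes\N_y$, in which the tree is inserted at position $r$ in an independent forest. For fixed $r$ and a fixed forest, the two integrals agree by the first part.
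\end{proof}

\subsection{The excursion process}

Write $t_u=A_{\fg(u)}$. Theorem B is the case $C=\{x\}$, $y=x$ and $\varphi(x,e)=e$ of the next statement. For Brownian motion and a hyperplane, one takes $\varphi(z,e)=e-z$.

\begin{theo}\label{th:ito}
Assume \textup{(E)} and $\Pi_y(\cL_\infty>0)>0$. Let $\varphi$ be a measurable map on $C\times\cS$ such that the image of $\bN^*_z$ under $\varphi(z,\cdot)$ is a $\sigma$-finite measure $\nu$ which does not depend on $z$. Then, under $\mathbb P_y$,
\[
\cE=\sum_{u\in\cD}\delta_{(t_u,\,\varphi(\widehat W_{\fg(u)},e_u))}
\]
is a Poisson point measure with intensity $\one_{\R_+}(t)\,\dd t\otimes\nu$.
\end{theo}

\begin{proof}
Whether $s$ is a left increase time of $A$ depends only on the snake up to time $s$, and it is one for $\dd A$-a.e.\ $s$. The snakes $\omega$ and $\mathtt T_u\omega$ agree up to time $\fg(u)$. Theorem~\ref{th:exit} therefore shows that, a.s.,
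\begin{equation}\label{eq:left}
\text{every }\fg(u)\text{ is a left increase time of }A .
\end{equation}
In particular, the $t_u$ are distinct and are ordered like the $\fg(u)$. In the same way, $\widehat W_{\fg(u)}\in C$ for all $u$.

Let $\cE^s(\omega)$ be the part of $\cE$ that comes from the debuts $v$ with $\fg(v)<s$. We claim that
\begin{equation}\label{eq:past}
\cE^{\fg(u)}(\mathtt T_u\omega)=\cE^{\fg(u)}(\omega).
\end{equation}
Whether a debut starts at a given time is decided in any right neighbourhood of that time. So the two snakes have the same starting times $\fg(v)<\fg(u)$, with the same $t_v$ and $\widehat W_{\fg(v)}$. By (N), removing $u$ either leaves $\omega^v$ unchanged, or deletes from it an interval on which $V$ and $W^*$ are constant. Neither affects $e_v$, which proves \eqref{eq:past}.

At a left increase time $s$, the measure $\cE^s$ is the restriction $\cE_{<A_s}$ of $\cE$ to times before $A_s$. We apply Theorem~\ref{th:exit}, use \eqref{eq:left} and \eqref{eq:past}, and substitute $t=A_s$. For measurable $h\ge0$, this gives
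\begin{equation}\label{eq:comp}
\mathbb E_y\Big[\int h(\cE_{<t},t,e)\,\cE(\dd t,\dd e)\Big]=\mathbb E_y\Big[\int_0^\infty\dd t\int\nu(\dd e)\,h(\cE_{<t},t,e)\Big].
\end{equation}
Let $f\ge0$ vanish outside a set of finite $\dd t\otimes\nu$-measure, and put $Z_t=\exp(-\int\one_{\{r\le t\}}f(r,e)\,\cE(\dd r,\dd e))$. By \eqref{eq:comp} only finitely many atoms contribute. Their times are distinct, so
\[
Z_t=1-\int\one_{\{r\le t\}}Z_{r-}\,(1-e^{-f(r,e)})\,\cE(\dd r,\dd e).
\]
Using \eqref{eq:comp} again, we get $\mathbb E_y[Z_t]=1-\int_0^t\mathbb E_y[Z_r]\,\nu(1-e^{-f(r,\cdot)})\,\dd r$. Hence $\mathbb E_y[Z_\infty]=\exp(-\int_0^\infty\nu(1-e^{-f(r,\cdot)})\,\dd r)$, which is the Laplace functional of the stated Poisson measure.
\end{proof}

\section{Boundary sizes and the tree coded by the local time}\label{sec:boundary}

From now on $C=\{x\}$ with $x$ regular, and $y=x$. We drop the subscript $x$ from $\cN$, $\bN$, $\bN^*$, $\mathbb P$ and $\mathbb E$. When $\alpha>0$, the Laplace exponent of the inverse local time gives
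\begin{equation}\label{eq:phi}
\Pi_x\Big(\int_0^\infty e^{-\alpha a}\,\dd\cL_a\Big)=\frac1\phi,\qquad\text{where }\phi=\gamma\alpha+\cN(1-e^{-\alpha\tau}).
\end{equation}

\subsection{The exit local time of an excursion}

Under $\cN$, the measure $B=\one_{\{\tau<\infty\}}\delta_\tau$ satisfies \eqref{eq:sq}, since $\int_0^\infty e^{-cr}\cN(\tau>r)\,\dd r<\infty$. In \eqref{eq:feps} we can take $f_\varepsilon(\w)=\varepsilon^{-1}\one_{\{\tau(\w)=\infty\}}\Pi_{\widehat\w}(\tau\le\varepsilon)$. By Proposition~\ref{prop:lift} and the time change $V$, there is a sequence $\varepsilon'_k\downarrow0$ such that
\[
L_t(e)=\lim_{k\to\infty}\frac1{\varepsilon_k'}\int_0^{t\wedge\sigma(e)}\Pi_{\widehat W_r(e)}(\tau\le\varepsilon'_k)\,\dd r
\]
exists uniformly in $t$ for $\bN^*$-a.e.\ $e$. The function $L(e)$ is continuous, and the lift of $B$ under $\bN$ is $s\mapsto L_{V_s}(\tr\omega)$. We call $\ell(e)=L_\infty(e)$ the \emph{boundary size} of $e$.

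\begin{lem}\label{lem:boundary}
\textup{(i)} We have $\bN^*(\ell\wedge\ell^2)<\infty$.

\textup{(ii)} For measurable $k,\Psi\ge0$,
\begin{multline*}
\bN\Big(\int_0^\sigma\one_{\{\tau(W_s)<\infty\}}\,k(\theta_{\tau(W_s)}W_s)\,\Psi(\tr\omega,V_s)\,\dd s\Big)\\
=\Pi_x\Big(\int_0^\infty e^{-\alpha a}k(\xi|_a)\,\dd a\Big)\ \bN^*\Big(\int\Psi(e,t)\,\dd L_t(e)\Big).
\end{multline*}

\textup{(iii)} $\mathbb P$-a.s., whenever $\fg(u)<\fg(v)<\fd(u)$, the number $V^u_{\fg(v)}$ is a right increase time of $L(e_u)$.
\end{lem}

\begin{proof}
(i) Under $\bN$, write $\ell$ for $\ell(\tr\omega)$. Then $\ell\wedge\ell^2\le e^{-\psi(1)\sigma}\ell^2+(1-e^{-\psi(1)\sigma})\ell$. The first term is integrable by \eqref{eq:iso} for $\psi_1$. By \eqref{eq:palm} and \eqref{eq:tilt}, the second has integral $\cN(e^{-\alpha\tau}-e^{-\psi'(1)\tau})<\infty$.

(ii) Apply \eqref{eq:spine}. For $a>\tau$, the pair $(\tr\omega^{[a]},V_{s_a}(\omega^{[a]}))$ is the same as for $a=\tau$. Under $\cN$ and on $\{\tau<\infty\}$, the path $\theta_\tau\xi$ has law $\Pi_x$ and is independent of $\xi|_\tau$. The left side is therefore the product of the $\Pi_x$-term and
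\[
\cN\big(e^{-\alpha\tau}\,\sK_\xi[\Psi(\tr\omega^{[\tau]},V_{s_\tau})]\big).
\]
By \eqref{eq:palm}, this is the $\bN^*$-term.

(iii) In (ii), take $k(\w)=e^{-\zeta}$ and let $\Psi(e,t)$ indicate that $t$ is not a right increase time of $L(e)$. The right side vanishes. So, under $\bN$, $V_s$ is a right increase time of $L(\tr\omega)$ for a.e.\ $s$ such that $\tau(W_s)<\infty$. By Theorem~\ref{th:exit}, the same holds a.s.\ in every $\omega^u$. It remains to note that throughout the interval of $v$, the paths of $\omega^u$ have $\tau<\infty$ and $V^u_s=V^u_{\fg(v)}$.
\end{proof}

\subsection{The L\'evy process of boundary sizes}

In this subsection and the next we assume $\gamma=0$. Put
\[
\ell_u=\ell(e_u),\qquad L^u_s=L_{V^u_s}(e_u),\qquad\widetilde\alpha=\cN(1-e^{-\alpha\tau}).
\]
By Theorem~\ref{th:ito} and Lemma~\ref{lem:boundary}(i), the compensated sum
\begin{equation}\label{eq:X}
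\tX_t=-\widetilde\alpha t+\int_{[0,t]\times\cS}\ell(e)\,\big(\cE(\dd r,\dd e)-\dd r\,\bN^*(\dd e)\big)
\end{equation}
is a spectrally positive L\'evy process with Laplace exponent $\widetilde\psi(\lambda)=\widetilde\alpha\lambda+\bN^*(e^{-\lambda\ell}-1+\lambda\ell)$. It is a function of $\cE$, and its jump at $t_u$ is $\ell_u$. The next identity relates it to the positions of the excursions in the forest.

\begin{prop}\label{prop:key}
$\mathbb P$-a.s., for Lebesgue-a.e.\ $s\ge0$,
\begin{equation}\label{eq:key}
\tX_{A_s}=I_s+\sum_{u:\,\fg(u)\le s}(\ell_u-L^u_s).
\end{equation}
\end{prop}

\begin{proof}
We discard the boundary points that are close to the root of their excursion, and compare what remains with a multiple of $A$. For $b>0$, put $L^b_t(e)=\int_0^t\one_{\{H_r(e)>b\}}\dd L_r(e)$, and define $\ell^b$, $\ell^b_u$ and $L^{u,b}_s$ accordingly. By \eqref{eq:palm}, $L^b_{V_s}(\tr\omega)$ is the lift of $\one_{\{b<\tau<\infty\}}\delta_\tau$ under $\bN$. In particular $\bN^*(\ell^b)=\cN(e^{-\alpha\tau};\tau>b)<\infty$. Set
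\[
\tX^b_t=\sum_{t_u\le t}\ell^b_u-t\,\cN(\tau>b).
\]
As $b\downarrow0$, the mean of $\tX^b_1$ tends to $-\widetilde\alpha$. Also $\ell^b\uparrow\ell$, so that $\bN^*((\ell-\ell^b)\wedge(\ell-\ell^b)^2)\to0$. Hence $\tX^b\to\tX$ locally uniformly, in probability. The functional $\tX^b$ is the same for $\psi$ and $\psi_1$, and therefore so is $\tX$. By Section~\ref{sec:tame}, we may assume that $\psi$ is tame.

\emph{Step 1: a lift.} Under $\Pi_x$, let $B^b$ be the counting measure of the right endpoints of the finite excursions of length greater than $b$. Its atoms are more than $b$ apart, so \eqref{eq:sq} holds. We claim that its lift under $\N_x$ is $\sum_uL^{u,b}$.

Given $F\ge0$, write $\overline F(\xi|_a)=\sK_\xi[F(\omega^{[a]},s_a)]$. The snake $\omega$ is recovered by inserting $\omega^u$ in $\mathtt T_u\omega$ at time $\fg(u)$. We can thus apply Theorem~\ref{th:exit}, then \eqref{eq:palm} for $A$ and for $L^b$, and finally (K2). This gives
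\begin{multline*}
\N_x\Big(\sum_u\int F(\omega,s)\,\dd L^{u,b}_s\Big)\\
=\Pi_x\Big(\int_0^\infty\dd\cL_g\,e^{-\alpha g}\int\cN(\dd\xi')\,\one_{\{b<\tau(\xi')<\infty\}}\,e^{-\alpha\tau(\xi')}\,\overline F\big(\xi|_g\oplus\xi'|_{\tau(\xi')}\big)\Big).
\end{multline*}
By \eqref{eq:E} this equals $\Pi_x(\int e^{-\alpha a}\overline F(\xi|_a)B^b(\dd a))$, which proves the claim.

\emph{Step 2: a small potential.} Put
\[
c_b=\phi+\cN(e^{-\alpha\tau};\tau>b),\qquad\Delta^b=\sum_uL^{u,b}-c_bA .
\]
By \eqref{eq:palm}, \eqref{eq:E} and \eqref{eq:phi},
\begin{equation}\label{eq:minus}
\N_x(\Delta^b_\sigma)=\Pi_x\Big(\int e^{-\alpha a}\,\big(B^b(\dd a)-c_b\,\dd\cL_a\big)\Big)=-1 .
\end{equation}
Let $p^b$ be the potential of $B^b-c_b\,\dd\cL$. Fix $r>0$ and put $D=\inf\{h>r:\xi_h=x\}$. Let $\Omega_{r,b}$ be the event that $r$ belongs to no interval $[g,g+\tau(\theta_g\xi))$, $g\in G(\xi)$, of length greater than $b$. The measure $\dd\cL$ does not charge $(r,D]$. On this interval, $B^b$ has a single atom at $D$ if $D<\infty$ and $\Omega_{r,b}$ fails, and no mass otherwise. The strong Markov property at $D$ and \eqref{eq:minus} give
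\[
p^b_r=-\Pi_x\big(e^{-\alpha(D-r)}\one_{\Omega_{r,b}}\mid\cF_r\big).
\]
Hence $\Pi_x((p^b_r)^2)\le\Pi_x(\Omega_{r,b})$. As $b\downarrow0$, this probability decreases to a limit which is at most $\Pi_x(r\in M(\xi))$. Since $\gamma=0$, the limit vanishes for a.e.\ $r$. Thus $\|p^b\|\to0$.

\emph{Step 3: passage to the limit.} By Proposition~\ref{prop:lift}, both $\N_x((\Delta^b_\sigma)^2)$ and $\N_x(\int_0^\sigma(\Delta^b_\sigma-\Delta^b_s)^2\dd s)$ tend to $0$. Along a sequence of values of $b$, we therefore have $\Delta^b_s\to0$ for a.e.\ $s$, $\N_x$-a.e. Under $\mathbb P$, the process
\[
r\longmapsto r+\sum_{r_i\le r}\Delta^b_\sigma(\omega^i)
\]
is a martingale by \eqref{eq:minus}, with variance $r\,\N_x((\Delta^b_\sigma)^2)$. By Doob's inequality, it tends to $0$ locally uniformly a.s.\ along a subsequence. Adding the contribution of the completed trees to that of the current one, we find that a.s.\ $\Delta^b_s\to I_s$ for a.e.\ $s$.

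By \eqref{eq:left}, $t_u\le A_s$ if and only if $\fg(u)\le s$. Therefore
\[
\tX^b_{A_s}=\sum_{\fg(u)\le s}(\ell^b_u-L^{u,b}_s)+\Delta^b_s+\big(c_b-\cN(\tau>b)\big)A_s .
\]
The sum increases to the sum in \eqref{eq:key}, and $c_b-\cN(\tau>b)=\cN(1-e^{-\alpha\tau};\tau\le b)\to0$. We conclude by taking a further subsequence along which $\tX^b\to\tX$ locally uniformly a.s.
\end{proof}

\begin{lem}\label{lem:inf}
$\mathbb P$-a.s., for every $u\in\cD$ and every left increase time $s>\fg(u)$ of $A$,
\[
L^u_s=\ell_u\wedge\Big(\tX_{t_u}-\inf_{[t_u,A_s)}\tX\Big).
\]
\end{lem}

\begin{proof}
Consider \eqref{eq:key} at times $s'\in(\fg(u),\fd(u))$. The term $I_{s'}$ is constant. By (N), so are the terms indexed by debuts that start before $\fg(u)$. The terms indexed by later debuts are non-negative. By (N) again, they vanish for all but countably many $s'\in J_u$. So there is a constant $c$ such that
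\[
\tX_{A_{s'}}\ge c-L^u_{s'}\quad\text{for a.e. }s'\in(\fg(u),\fd(u)),\qquad\text{with equality for a.e. }s'\in J_u .
\]
By right-continuity, the inequality holds everywhere on $[\fg(u),\fd(u))$. By Lemma~\ref{lem:thick} and Theorem~\ref{th:exit}, the times of equality accumulate at $\fg(u)$. Hence $c=\tX_{t_u}$.

Let $s\in(\fg(u),\fd(u)]$. There are times of equality $s'<s$ with $V^u_{s'}$ arbitrarily close to $V^u_s$. As $L(e_u)$ is continuous, we get
\[
\inf_{\fg(u)\le s'<s}\tX_{A_{s'}}=\tX_{t_u}-L^u_s .
\]
For $s>\fd(u)$, this infimum is at most $\tX_{t_u}-\ell_u$, while $L^u_s=\ell_u$. Finally, if $s$ is a left increase time, then $A$ maps $[\fg(u),s)$ onto $[t_u,A_s)$.
\end{proof}

\subsection{The height process}

Since $\gamma=0$, the measure $\cN$ is infinite, and $\bN^*(\ell)=\cN(e^{-\alpha\tau})=\infty$. So $\tX$ has unbounded variation, and its height process $\widetilde H$ is defined \cite[Section 1.2]{DLG02}. We do not claim that $\widetilde H$ is continuous. Let $\Lambda_s$ be the total local time at $x$ of the path $W_s$.

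\begin{theo}\label{th:height}
If $\gamma=0$, then $\mathbb P$-a.s.\ $\Lambda_s=\widetilde H_{A_s}$ for $\dd A$-a.e.\ $s$.
\end{theo}

\begin{proof}
Put $c(\eta)=\bN^*((\ell-\eta)^+)$. It is finite for $\eta>0$ and tends to infinity as $\eta\to0$. For fixed $t$, $\widetilde H_t$ is the local time at the supremum of $\tX$ reversed at $t$. In this local time scale, the supremum is a possibly killed subordinator whose L\'evy measure has tail $c$ \cite[Sections 1.1 and 1.2]{DLG02}. The jumps of the supremum are the positive numbers among $\inf_{[t_u,t]}\tX-\tX_{t_u-}$, $t_u<t$. The law of large numbers for Poisson measures, Fubini's theorem and Lemma~\ref{lem:inf} therefore give, for $\dd A$-a.e.\ $s$,
\[
\widetilde H_{A_s}=\lim_{\eta\to0}\frac{n_\eta(s)}{c(\eta)},\qquad\text{where }
n_\eta(s)=\#\{u:\fg(u)<s<\fd(u),\ \ell_u-L^u_s>\eta\}.
\]

We compute the same limit with \eqref{eq:palm}. In $\omega^{[a]}$, for $\dd\cL$-a.e.\ $a$, the debuts whose interval contains $s_a$ correspond to the excursions of $\xi$ completed before $a$. For each of them, $Y=\ell_u-L^u_{s_a}$ is a function of this excursion of $\xi$ and of its grafts. By It\^o's theorem and (K2), the excursions of $\xi$ with their grafts form a Poisson point process indexed by $\cL$, stopped at the first infinite excursion. Finite excursions with $Y>\eta$ occur at rate $c'(\eta)=\cN(\sK_\xi(Y>\eta);\tau<\infty)$. On the other hand, \eqref{eq:palm} under $\bN$ gives
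\[
c(\eta)=\bN^*\Big(\int\one_{\{\ell-L_t>\eta\}}\,\dd L_t\Big)=\cN\big(e^{-\alpha\tau}\,\sK_\xi(Y>\eta)\big).
\]
Hence $0\le c'(\eta)-c(\eta)\le\widetilde\alpha$, and the law of large numbers gives $n_\eta(s_a)/c(\eta)\to\cL_a$. By \eqref{eq:palm}, $n_\eta(s)/c(\eta)\to\Lambda_s$ for $\dd A$-a.e.\ $s$.
\end{proof}

\section{Reconstruction from the excursion process}\label{sec:synthesis}

\begin{theo}\label{th:synthesis}
Let $x$ be a regular point. The snake is measurable with respect to the $\mathbb P$-completion of $\sigma(\cE)$ if and only if $\gamma=0$.
\end{theo}

\subsection{The non-sticky case}

\begin{proof}[Proof of sufficiency]
Assume $\gamma=0$. We recover in turn the attachment points, the time parametrisation and the paths.

For $t_u<t_v$, put $q(u,v)=V^u_{\fg(v)}$. This is the duration of the part of $e_u$ explored before $v$ starts. If $\fg(v)\ge\fd(u)$, it equals $\sigma(e_u)$. Otherwise it is a right increase time of $L(e_u)$, by Lemma~\ref{lem:boundary}(iii). By \eqref{eq:left} we may apply Lemma~\ref{lem:inf} with $s=\fg(v)$. In both cases we obtain
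\begin{equation}\label{eq:q}
q(u,v)=\max\Big\{t\le\sigma(e_u):\ L_t(e_u)\le\tX_{t_u}-\inf_{[t_u,t_v)}\tX\Big\}.
\end{equation}
The right side is a function of $\cE$ and of the two atoms.

Under $\Pi_x$, the set $M(\xi)$ is Lebesgue-null and accumulates at $0$. By \eqref{eq:spine}, the disjoint sets $J_u$ therefore cover almost all of $\R_+$, so that $s=\sum_uV^u_s$ for every $s$. Let $s\in J_v$ and $t=V^v_s$. Assume that $t$ differs from all the numbers $q(v,u)$; this excludes only a null set of times $s$. By (N), $V^u_s=q(u,v)$ if $t_u<t_v$. If $t_u>t_v$, then $s$ is outside the interval of $u$, so $V^u_s$ is $\sigma(e_u)$ when $q(v,u)<t$ and $0$ otherwise. Hence $s=\Gamma_v(t)$, where
\[
\Gamma_v(t)=\sum_{t_u<t_v}q(u,v)+t+\sum_{t_u>t_v}\sigma(e_u)\,\one_{\{q(v,u)<t\}} .
\]

For a.e.\ such $s$, the set $M(W_s)$ is Lebesgue-null. The components of its complement correspond to the debuts $u$ whose interval contains $s$, and they occur in the order of the $t_u$. By the definition of $\tr$, the piece of $W_s$ on the component of $u$ is $W_{V^u_s}(e_u)$. For any other debut with $t_u<t_v$, we have $q(u,v)=\sigma(e_u)$ and the path $W_{q(u,v)}(e_u)$ is empty. Thus $W_s$ is the concatenation $\w_v(t)$ of the paths
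\[
W_{q(u,v)}(e_u),\quad t_u<t_v,\qquad\text{followed by}\qquad W_t(e_v).
\]
Here each piece starts at the sum of the lifetimes of the pieces with smaller index $t_u$. This specifies the path almost everywhere, and hence everywhere by right-continuity.

The map $V^v$ sends Lebesgue measure on $J_v$ to Lebesgue measure on $[0,\sigma(e_v)]$. Consequently
\[
\int_0^\infty e^{-\lambda s}k(W_s)\,\dd s=\sum_{v\in\cD}\int_0^{\sigma(e_v)}e^{-\lambda\Gamma_v(t)}\,k(\w_v(t))\,\dd t .
\]
By \eqref{eq:q}, the right side is a measurable function of $\cE$. The variables \eqref{eq:generate} generate the $\sigma$-field of $\cS$, so the proof is complete.
\end{proof}

\subsection{The sticky case}

\begin{proof}[Proof of necessity]
Assume $\gamma>0$. By \eqref{eq:gamma} and the uniqueness of lifts, we may take
\[
A_t=\gamma^{-1}\int_0^t\one_{\{\widehat W_s=x\}}\,\dd s
\]
on every snake. Put $S_r=\sum_{r_i\le r}A_\sigma(\omega^i)$ and $S=S_1$. We show that $S$ is not a function of $\cE$.

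We first reduce to the tame case. The trees with $r_i>1$ form an independent copy of the forest, whose excursion process is $\cE$ shifted by $S$. So, on $\{S\le t\}$ and given $(S,\cE_{\le t})$, the part of $\cE$ after time $t$ is Poisson with intensity $\dd r\otimes\bN^*$. It follows that $\mathbb P(S\le t\mid\cE)$ is a function of $\cE_{\le t}$. If $S$ were a function of $\cE$, we would therefore have $\one_{\{S\le t\}}=\Psi_t(\cE_{\le t})$ a.s., for some measurable $\Psi_t$. On $\{S_r>t\}$, with $r\ge1$, this identity involves only the trees with $r_i\le r$. Letting $r\to\infty$, we see from Section~\ref{sec:tame} that it would also hold for $\psi_1$. We may thus assume that $\psi$ is tame.

We have $\mathbb E[S]=1/\phi$. Put $j(z)=\Pi_z(e^{-\alpha\tau})$, so that $j(x)=1$. The potential of $\dd\cL$ under $\Pi_x$ is $j(\xi_r)/\phi$. That of $\one_{\{\tau<\infty\}}\delta_\tau$ under $\cN$ is $\one_{\{r<\tau\}}j(\xi_r)$. We apply \eqref{eq:iso} to both, and split the time spent by $\xi$ at $x$ from the time spent in excursions by \eqref{eq:gamma} and \eqref{eq:E}. This gives
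\begin{equation}\label{eq:var}
\Var(S)=\N_x(A_\sigma^2)=\frac{2\kappa}{\phi^3}\Big(\gamma+\cN\Big(\int_0^\tau e^{-\alpha r}j(\xi_r)^2\,\dd r\Big)\Big)
=\frac{2\kappa\gamma+\bN^*(\ell^2)}{\phi^3}.
\end{equation}

We now bound the variance of $\mathbb E[S\mid\cE]$. Let $h(t,e)=h(\cE_{<t},t,e)$ be bounded, and zero outside a deterministic set of finite $\dd t\otimes\bN^*$-measure. Put $M^h=\int h\,(\dd\cE-\dd t\,\dd\bN^*)$, so that $\mathbb E[(M^h)^2]=\mathbb E\int h^2\,\dd t\,\dd\bN^*$. Removing a debut $u$ lowers $S$ by $A_\sigma(\omega^u)$ if $u$ lies in a tree with $r_i\le1$, and leaves it unchanged otherwise. Hence Theorem~\ref{th:exit}, with \eqref{eq:left} and \eqref{eq:past}, gives
\[
\mathbb E\Big[S\int h\,\dd\cE\Big]=\mathbb E\Big[\int_0^\infty\dd t\int\bN(\dd\omega')\,h(t,\tr\omega')\big(S+\one_{\{t<S\}}A_\sigma(\omega')\big)\Big].
\]
Under $\bN$, the times with $\tau(W_s)=\infty$ do not contribute to $A$, by \eqref{eq:spine}. Lemma~\ref{lem:boundary}(ii) with $k(\w)=\gamma^{-1}\one_{\{\widehat\w=x\}}$ therefore gives $\bN(\Psi(\tr\omega)A_\sigma)=\phi^{-1}\bN^*(\Psi\ell)$. We subtract the compensator and use the Cauchy--Schwarz inequality:
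\[
\mathbb E[SM^h]=\frac1\phi\,\mathbb E\Big[\int_0^S\bN^*\big(h(t,\cdot)\,\ell\big)\,\dd t\Big]
\le\Big(\frac{\bN^*(\ell^2)}{\phi^3}\Big)^{1/2}\,\mathbb E\big[(M^h)^2\big]^{1/2}.
\]
The variables $M^h$ form a dense subspace of the centred variables in $L^2(\sigma(\cE))$. Indeed, with $Z$ as in the proof of Theorem~\ref{th:ito}, we have $Z_\infty/\mathbb E[Z_\infty]-1=M^h$ for $h(t,e)=-(1-e^{-f(t,e)})Z_{t-}/\mathbb E[Z_t]$, and the variables $Z_\infty$ are total in $L^2(\sigma(\cE))$. It follows that $\Var(\mathbb E[S\mid\cE])\le\phi^{-3}\bN^*(\ell^2)$. Comparing with \eqref{eq:var}, we get
\[
\mathbb E\big[\Var(S\mid\cE)\big]\ge\frac{2\kappa\gamma}{\phi^3}>0 .
\]
So $S$ is not a function of $\cE$.
\end{proof}

\section{Consistency with the theory of Riera and Rosales-Ortiz}\label{sec:consistency}

Assume the hypotheses of \cite[Section 3]{RR2}. Our snakes are then the continuous snakes of that paper with the endpoint of each path omitted. The debuts and the truncation are the same, and $\bN_x$ is the image of their measure $\bN_{x,0}$ under the map that keeps only the labels $W$. Their local time and their exit local time satisfy \eqref{eq:palm}, by \cite[Propositions 7.2 and 8.8]{RR2}. By uniqueness of lifts, these are our $A$ and $L_V(\tr\omega)$.

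The excursions of \cite{RR2} also carry the truncated exploration process. This is a measurable function of $\omega^u$, by \cite[Lemma 2.2]{RR2}, and it is unchanged when a later debut is removed. These are the only properties of $e_u$ used in the proof of Theorem~\ref{th:ito}, so this coordinate can be included. Theorems~\ref{th:exit} and~\ref{th:ito} thus contain \cite[Theorems 7.3 and 7.5]{RR2}. Finally, their hypotheses include $\gamma=0$. Theorem~\ref{th:synthesis} therefore shows that, in all the cases they consider, the excursion process determines the L\'evy snake.

\end{document}
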